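\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\rank}{\mathfrak{rank}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\half}{\tfrac12}
\newcommand{\eps}{\varepsilon}

\title{The Nilpotency Index of 4d $\mathcal{N}=2$ Gauge Theories:\\ a Rank Bound and a Failure of Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nilpotency index $\n$ of a 4d $\mathcal{N}=2$ SCFT is the least power of the stress tensor that vanishes in the $C_2$ algebra of its vertex operator algebra. Deb, Meneghelli and Rastelli conjectured that $\rank\leq\n-1$, and more strongly that $\n$ never increases along an RG flow. We prove the rank bound for every conformal gauge theory whose weights and roots obey an explicit counting condition. These include $SU(N)$, $SO(N)$ and $USp(2N)$ SQCD for all $N$, the $A_1$ theories of class $\mathcal{S}$ at every genus, and all conformal gauge theories of rank two. The proof works directly in the BRST complex and needs no knowledge of generators or null states. We also show that the monotonicity conjecture is false: a mass deformation of $O(2)$ $\mathcal{N}=4$ SYM takes $\n\leq3$ to $\n=5$.
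\end{abstract}

\section{Introduction and summary}

Every four-dimensional $\mathcal{N}=2$ superconformal field theory (SCFT) determines a vertex operator algebra (VOA) $\V$ \cite{BLLPRR}. Its $C_2$ algebra is the commutative quotient $\mathcal{R}_\V=\V/C_2(\V)$, where $C_2(\V)$ is spanned by the normal ordered products $(\partial O)O'$. The reduced part of $\mathcal{R}_\V$ is expected to be the Higgs chiral ring, so the stress tensor $T$ should be nilpotent there \cite{BR}. Deb, Meneghelli and Rastelli \cite{DMR} defined the \emph{nilpotency index} $\n$ as the least integer with $T^\n\in C_2(\V)$. They proposed that it also carries information about the Coulomb branch, whose dimension is the $\rank$.

\begin{conjecture}[\cite{DMR}]\label{c1}
Every 4d $\mathcal{N}=2$ SCFT obeys $\rank\leq\n-1$.
\end{conjecture}
\begin{conjecture}[\cite{DMR}]\label{c2}
Along an RG flow between two such theories, $\n_{\rm IR}\leq\n_{\rm UV}$.
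\end{conjecture}

The evidence in \cite{DMR} comes from explicit null states and from Macdonald indices. For interacting gauge theories above rank one, the values of $\n$ were inferred from index or character expansions, which can hide cancellations. Since then, the $C_2$ algebras of boundary admissible affine VOAs and their Drinfeld--Sokolov reductions have been identified with Jacobian rings \cite{AY}, and $\n$ has been computed for the $D_2(\mathfrak{sl}_N)$ Argyres--Douglas theories \cite{Eta}. Strong generators have been established for $SU(N)$ $\mathcal{N}=4$ SYM \cite{He} and for two Higgsless gauge theories \cite{CDR,CD}. The known computations of $\n$ start from a presentation or a free field realization of $\V$. For most gauge theories one has only the definition of $\V$ as a BRST cohomology. Our main result uses only this definition.

\begin{theorem}\label{main}
One has $T^{\rank}\notin C_2(\V)$, and hence $\rank\leq\n-1$, in the following theories:
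\begin{enumerate}
\item conformal SQCD with gauge group $SU(N)$, $SO(N)$ or $USp(2N)$, for all $N$;
\item every conformal gauge theory with gauge algebra $\mathfrak{su}(2)^{\oplus r}$, in particular the $A_1$ theories of class $\mathcal{S}$ of any genus;
\item every conformal gauge theory of rank two.
\end{enumerate}
\end{theorem}

This follows from a general criterion, Theorem~\ref{crit} below. It covers every gauge theory in the summary table of \cite{DMR}, and shows that the values conjectured there for them are true lower bounds; see Table~\ref{tab}. We assume neither the Higgs branch conjecture nor any property of the $R$-filtration.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Theory & Rank & Proved here & Inferred in \cite{DMR}\\ \hline\hline
$SU(N)$ SQCD & $N-1$ & $\n\geq N$ & $\n=3$ for $N=3$\\
$USp(2N)$ SQCD & $N$ & $\n\geq N+1$ & \\
$SO(N)$ SQCD & $\lfloor N/2\rfloor$ & $\n\geq\lfloor N/2\rfloor+1$ & \\
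Class $\mathcal{S}$ $A_1$, genus $g$, $s$ punctures & $3g-3+s$ & $\n\geq3g-2+s$ & $\n=s-2$ for $g=0$\\
$SU(3)$ $\mathcal{N}=4$ SYM, rank-two $\mathfrak{d}_4$ & $2$ & $\n\geq3$ & $\n=3$\\
Other gauge theories of rank two & $2$ & $\n\geq3$ & \\ \hline
\end{tabular}
\caption{The bounds of Theorem~\ref{main}.}\label{tab}
\end{table}

The method is to turn operators into differential forms on a product of $r=\rank$ elliptic curves. Up to controlled errors, the BRST charge becomes the de Rham differential twisted by the Schur integrand $Z$. We pair these forms with $Z^{-1}$ times the holomorphic volume form, cut off at the poles of $Z$. The pairing kills $C_2(\V)$ and sends $T^r$ to the volume of the torus.

Several ingredients are borrowed. Conformal blocks of a BRST reduction were described as de Rham cohomology of the moduli of bundles by Costello and Gaiotto \cite{CG}. The ellipticity of the Schur integrand is used in \cite{Raz,PP}. Pairing twisted classes through compactly supported representatives goes back to Cho and Matsumoto \cite{CM}. The expectation that $T^r$ should compute a volume was suggested to us by the relation between VOAs and Hitchin systems \cite{FPYY,SXY}.

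Conjecture~\ref{c2} was proposed as an explanation of Conjecture~\ref{c1}. It does not hold as stated.

\begin{theorem}\label{rg}
$O(2)$ $\mathcal{N}=4$ SYM has $\n\leq3$. A mass for its hypermultiplet triggers a flow to the $\mathbb{Z}_2$-gauged free vector multiplet, which has $\n=5$.
\end{theorem}

Some questions remain open. We do not prove Conjecture~\ref{c1} for all gauge theories: our criterion fails, for example, for an $SU(3)\times SU(3)$ quiver. Theorem~\ref{main} gives lower bounds only, and does not show that they are saturated. Theorem~\ref{rg} involves a disconnected gauge group, and leaves intact the conjecture of \cite{DMR} on Drinfeld--Sokolov reduction.

Section~\ref{s2} sets up the BRST complex and states the criterion, and Section~\ref{s3} proves it. Section~\ref{s4} deduces Theorem~\ref{main}. Section~\ref{s5} treats RG flows.

\section{Nilpotency index of a gauge theory}\label{s2}

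\subsection{The BRST complex}

Let $\g$ be the complexified gauge algebra, semisimple of rank $r$. We use a basis $t_A$ consisting of root vectors $E_\alpha$ and a basis $h_1,\dots,h_r$ of the coroot lattice $\Lambda$. The $h_j$ span a Cartan subalgebra $\mathfrak t$, and we set $H_\alpha=[E_\alpha,E_{-\alpha}]$.

The half-hypermultiplets form a symplectic representation $M$. Choose linear coordinates $x_i,y_i$ on $M$, of weights $w_i,-w_i$, with $\{y_i,x_j\}=\delta_{ij}$. An element $\xi\in\g$ acts on polynomials as $\{\mu(\xi),\cdot\,\}$, where $\mu(\xi)$ is quadratic and $\mu(h)=\sum_iw_i(h)x_iy_i$ for $h\in\mathfrak t$. The beta function vanishes precisely when
\begin{equation}\label{conf}
\sum_i w_i\otimes w_i=\sum_\alpha\alpha\otimes\alpha\,.
\end{equation}

We recall the construction of $\V$ \cite{BLLPRR}. Introduce free fields with $y_i(z)x_j(0)\sim\delta_{ij}/z$ and $b_A(z)c^B(0)\sim\delta_A^B/z$. Let $\F$ be the vertex algebra generated by the \emph{letters} $x_i$, $y_i$, $b_A$ and $\lambda^A=\partial c^A$. They have conformal weights $\half,\half,1,1$ and ghost numbers $0,0,-1,1$. Then $\V=H(\F^\g,Q)$, where on $\F^\g$
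\begin{equation}\label{Q}
Q=\sum_{n\neq0}c^A_{-n}J_{A,n}+(\text{cubic ghost terms without zero modes})\,,\qquad J_A=\;:\!\mu(t_A)\!:\,.
\end{equation}
The stress tensor is $T=T_M-b_A\lambda^A$, and every term of $T_M$ contains a derivative.

\subsection{Dropping derivatives}

Monomials in the letters and their derivatives form the Fock basis of $\F$. Let $X_0$ be the part of $X\in\F$ with no differentiated letters. The map $X\mapsto X_0$ is the quotient by $C_2(\F)$. It is $\g$-equivariant and turns normal ordered products into supercommutative ones. Let $\rho(X)$ be the result of also setting the root components $b_\alpha,\lambda^\alpha$ to zero in $X_0$. It is a polynomial in $x_i,y_i$ and the Cartan ghosts $b_j,\lambda^j$. In particular,
\begin{equation}\label{rhoT}
\rho(T^r)=\pm\, r!\;b_1\cdots b_r\,\lambda^1\cdots\lambda^r\,.
\end{equation}
For a weight or root $\gamma$ we write $\gamma(\lambda)=\sum_j\gamma(h_j)\lambda^j$.

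\begin{lemma}\label{lQ}
For $X\in\F^\g$ there are polynomials $Y_i,Y_i'$ such that
\begin{equation}\label{rhoQ}
\rho(QX)=\sum_A\mu(t_A)\,\rho(\partial_{b_A}X_0)-\sum_iw_i(\lambda)\,\partial_{x_i}\partial_{y_i}\rho(X)+\sum_iw_i(\lambda)\,(x_iY_i+y_iY_i')\,.
\end{equation}
\end{lemma}
\begin{proof}
A term of \eqref{Q} survives $\rho$ only if its creation modes are among $x_{-1/2},y_{-1/2},b_{-1},c_{-1}$. In the matter part this forces $n=\pm1$. The case $n=-1$ gives the first sum. For $n=1$, the mode $J(h)_1$ contributes $w_i(h)\,x_{i,1/2}\,y_{i,1/2}=-w_i(h)\partial_{x_i}\partial_{y_i}$. It also contributes terms that replace $\partial x_i$ by $x_i$ or $\partial y_i$ by $y_i$. These give the other two sums. A surviving cubic ghost term must create two letters. It is then proportional to $[\lambda,\lambda]$ or $[\lambda,b]$, which vanish for Cartan ghosts.
\end{proof}

If the second sum were absent, we could set $x=y=0$ and conclude from \eqref{rhoT} that $T^r\notin C_2(\V)$. That sum is the quantum correction which lowers the $R$-weight, and it cannot be ignored. In $SU(2)$ SQCD, for instance, $T$ is cohomologous to a quadratic expression in the flavor currents, which vanish at $x=y=0$. We must therefore average over $x$ and $y$.

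\subsection{Walls and flats}

Let $E=\mathbb{C}/(\mathbb{Z}+i\mathbb{Z})$ and $\J=\mathfrak t/(\Lambda+i\Lambda)\cong E^r$, with points $a=\sum_ja^jh_j$ and a Weyl-invariant flat metric. Each weight or root is a homomorphism $\J\to E$.

A \emph{matter wall} is a connected component of a locus $\{w_i(a)=\half\}$. A \emph{root wall} is a connected component of a locus $\{\alpha(a)=0\}$. A \emph{flat} is a connected component of a nonempty intersection of one or more matter walls. For a flat $S$, let $k_S$ be its complex codimension, and set
\begin{equation}
m_S=\#\{\alpha:\alpha=0\text{ on }S\}\,,\qquad n_S=\#\{i:w_i=\half\text{ on }S\}\,,\qquad \nu_S=m_S-n_S\,.
\end{equation}
Roots of both signs are counted. Thus $m_S$ and $n_S$ count the W-bosons and the hypermultiplets that have zero modes along $S$.

\begin{theorem}\label{crit}
If $\nu_S<k_S$ for every flat $S$, then $T^r\notin C_2(\V)$.
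\end{theorem}

\section{Method}\label{s3}

\subsection{From operators to differential forms}

Let $\zeta,\sigma,\wp$ be the Weierstrass functions of $E$. The function $e(u)=\zeta(u)-\pi\bar u$ is odd and periodic, and behaves as $1/u$ near its only singularity. We need three properties:
\begin{equation}\label{e}
\bar\partial e=-\pi\,,\qquad \partial e+e^2\ \text{ is bounded},\qquad e_1e_2+e_2e_3+e_3e_1\ \text{ is bounded}.
\end{equation}
In the last one, $e_n=e(u_n)$ with $u_1+u_2+u_3=0$. The second holds because $\partial e=-\wp$ and $e(u)=1/u+O(|u|)$. The third follows from the second and the classical identity $(\sum_n\zeta(u_n))^2=\sum_n\wp(u_n)$.

Define propagators $g_i(a)=e(w_i(a)+\half)$ and the Wick average
\begin{equation}
\langle Y\rangle=\exp\Big(\sum_ig_i\,\partial_{x_i}\partial_{y_i}\Big)Y\,\Big|_{x=y=0}\,.
\end{equation}
To a polynomial $Y(x,y,b_j,\lambda^j)$ we attach a differential form $\omega(Y)$ on $\J$, smooth away from the matter walls. We make in $\langle Y\rangle$ the substitutions
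\begin{equation}
b_j\to\iota_{\partial/\partial a^j}\,,\qquad\lambda^j\to-\pi\,d\bar a^j\wedge\,,
\end{equation}
and let the resulting operator act on $da=da^1\wedge\dots\wedge da^r$. Under $\omega$, the derivative $\partial_{b_j}$ becomes $da^j\wedge$.

Finally, set
\begin{equation}\label{A}
\mathcal A=\sum_\alpha e(\alpha(a))\,d\alpha-\sum_ig_i\,dw_i=d\log Z\,,\qquad
Z=\frac{\prod_\alpha\sigma(\alpha(a))}{\prod_i\sigma(w_i(a)+\half)\exp(-\frac{\pi}{2}w_i(a))}\,.
\end{equation}
The antiholomorphic terms in $\mathcal A$ cancel by \eqref{conf}. The function $Z$ is essentially the Schur integrand, and we will use it only locally.

\begin{lemma}\label{lchain}
Let $X\in\F^\g$ have conformal weight $2r$ and ghost number $-1$. Away from the walls,
\begin{equation}\label{chain}
\omega(\rho(QX))=-(d+\mathcal A\wedge)\,\omega(\rho(X))+\mathcal E\,.
\end{equation}
Here $\mathcal E$ is a finite sum of terms of the following two types, with $1\leq l\leq r$.
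\begin{enumerate}
\item[\rm(I)] A bounded function, times $2l-2$ propagators, times a constant $(l,r-l)$-form.
\item[\rm(II)] One of the forms $e(\alpha)\,d\bar\alpha$ or $g_i\,d\bar w_i$, times $2l-1$ propagators, times a constant $(l,r-l-1)$-form.
\end{enumerate}
\end{lemma}

\begin{proof}
A monomial of $X_0$ has $r-l$ letters $\lambda$, $r-l+1$ letters $b$, and $2(2l-1)$ matter letters, for some $1\leq l\leq r$. Its Wick average therefore has $2l-1$ propagators. We take the terms of \eqref{rhoQ} in turn.

\emph{Cartan terms of the first sum.} Wick's theorem gives $\langle x_iy_iY\rangle=g_i\langle Y\rangle+g_i^2\langle\partial_{x_i}\partial_{y_i}Y\rangle$. Hence
\begin{equation}
\langle\mu(h_j)Y\rangle=-\frac{\partial\langle Y\rangle}{\partial a^j}+\sum_iw_i(h_j)\,g_i\langle Y\rangle+\sum_iw_i(h_j)\,(\partial e+e^2)(w_i+\half)\,\langle\partial_{x_i}\partial_{y_i}Y\rangle\,.
\end{equation}
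Take $Y=\partial_{b_j}\rho(X)$ and sum over $j$. The first two terms give $(-\partial+\sum_ig_i\,dw_i\wedge)\,\omega(\rho(X))$. The last is of type (I) by \eqref{e}.

\emph{Root terms of the first sum.} The polynomial $\mu(E_\alpha)$ is a combination of products $uv$ of coordinates whose weights $w,w'$ add up to $\alpha$. Let $u^*,v^*$ be the conjugate coordinates, and put $s=\{u^*,u\}\{v^*,v\}=\pm1$. Since $e$ is odd, $\langle uY\rangle=\{u^*,u\}\,e(w+\half)\langle\partial_{u^*}Y\rangle$. With $e_1=e(w+\half)$ and $e_2=e(w'+\half)$, it follows that
\begin{equation}
\langle uvY\rangle=s\,e_1e_2\,\langle\partial_{u^*}\partial_{v^*}Y\rangle\,,\qquad
\langle\{uv,Y\}\rangle=-s\,(e_1+e_2)\,\langle\partial_{u^*}\partial_{v^*}Y\rangle\,.
\end{equation}
Apply the last property in \eqref{e} with $e_3=e(-\alpha)$. For $Y=\rho(\partial_{b_\alpha}X_0)$ it gives
\begin{equation}\label{ward}
\langle\mu(E_\alpha)Y\rangle=-e(\alpha)\,\langle\{\mu(E_\alpha),Y\}\rangle+\text{type (I)}\,.
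\end{equation}
Now $X_0$ is $\g$-invariant, so the action of $E_\alpha$ on its matter letters is minus the action on its ghosts. Applying $\partial_{b_\alpha}$ and restricting to Cartan ghosts, we find
\begin{equation}
\{\mu(E_\alpha),Y\}=\sum_j\alpha(h_j)\,\partial_{b_j}\rho(X)+b(H_\alpha)\,\rho(\partial_{b_\alpha}\partial_{b_{-\alpha}}X_0)+\alpha(\lambda)\,\rho(\partial_{b_\alpha}\partial_{\lambda^\alpha}X_0)\,.
\end{equation}
Insert this in \eqref{ward} and sum over $\alpha$. The first term gives $-\sum_\alpha e(\alpha)\,d\alpha\wedge\omega(\rho(X))$. The second is even under $\alpha\to-\alpha$ while $e(\alpha)$ is odd, so it cancels. The third is of type (II).

\emph{The second sum.} Since $\bar\partial g_i=-\pi\,d\bar w_i$, its image under $\omega$ is exactly $-\bar\partial\,\omega(\rho(X))$.

\emph{The third sum.} Its monomials have weight $2r$ and ghost number zero. Those with $r-l$ letters $\lambda$ thus have $2l$ propagators. By $\langle x_iY_i\rangle=g_i\langle\partial_{y_i}Y_i\rangle$, and likewise for $y_iY_i'$, one of these is $g_i$. It accompanies $w_i(\lambda)$, so the term is of type (II).
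\end{proof}

\subsection{A dual form}

The form $Z^{-1}da$ is closed and vanishes at generic points of the matter walls. We now deform it so that it vanishes in a neighborhood of them. This is the only step that uses the hypothesis of Theorem~\ref{crit}.

\begin{lemma}\label{lbeta}
Suppose that $\nu_S<k_S$ for all flats. There are constants $c,C>0$ and, for each small $\eps>0$, a smooth $r$-form $\beta$ on $\J$ with the following properties.
\begin{enumerate}
\item[\rm(i)] $d\beta=\mathcal A\wedge\beta$ away from the walls. Equivalently, $Z^{-1}\beta$ is closed.
\item[\rm(ii)] $|\beta|\leq C$, and $\beta=da$ at distance greater than $C\eps$ from the matter walls.
\item[\rm(iii)] At each point $a$, the form $\beta$ lies in the algebra generated by the $da^j$ and by those $d\bar w_i$ for which $w_i(a)$ is within $C\eps$ of $\half$.
\item[\rm(iv)] $\beta=0$ within distance $c\eps$ of the matter walls.
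\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Geometry near a flat.} A flat $S$ is a translate of a subtorus, so a small tube around it is the product of $S$ and a normal ball. Let $\phi_t$ rescale the normal coordinate by $t\in[0,1]$, and let $v$ be the corresponding Euler vector field.

Call a wall \emph{transverse} to $S$ if it does not contain $S$ and is not the wall of a root orthogonal to the conormal space of $S$. We claim that a transverse wall can meet $S$ only inside a smaller flat. For matter walls this is the definition of a flat. Suppose that a transverse wall of a root $\alpha$ meets $S$ at $p$. Then $\alpha$ is neither in the conormal space nor orthogonal to it. So some weight $w$ with $w=\half$ on $S$ has its reflection $s_\alpha w$ outside the conormal space. Since $s_\alpha$ fixes $p$, a matter wall of $s_\alpha w$ passes through $p$, and it does not contain $S$. This proves the claim.

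There are finitely many walls, and they are locally linear. Hence there is a constant $K$ with the following property for all small $\delta$. A point within $\delta$ of both $S$ and a transverse wall is within $K\delta$ of a flat of larger codimension.

\emph{The induction.} We descend from $k=r+1$ to $k=1$. At stage $k$ we construct a form obeying (i)--(iii), with $C$ depending on the stage, and also the following conditions.
\begin{enumerate}
\item[(a)] The $n$-th derivatives of its coefficients are $O(\eps^{-n})$, for every $n$.
\item[(b)] It vanishes within $c_k\eps$ of every flat of codimension at least $k$.
\item[(c)] Near every flat $S$, its pullback by $\phi_t$ is $O(t^{k_S})$ as $t\to0$.
\end{enumerate}
For $k=r+1$ we take $da$ and $c_{r+1}=1$. For $k=1$, condition (b) is (iv).

Let $\beta$ be the form at stage $k+1$, and let $S$ have codimension $k$. Let $U_S$ be the part of the tube of radius $\delta$ around $S$ whose base point is farther than $c_{k+1}\eps/2$ from all flats of larger codimension. We take $\delta$ to be a sufficiently small fixed multiple of $\eps$. Then all transverse walls stay at a distance from $U_S$ that exceeds a fixed multiple of $\eps$ larger than $\delta$. In particular, $U_S$ misses the tubes of the other flats of codimension $k$, and any flat meeting $U_S$ contains $S$. By (b), $\beta$ vanishes on the rest of the tube, and on all normal balls close to that rest.

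Consider the factors of $Z$ on $U_S$. A factor that vanishes on $S$ is rescaled by $\phi_t$ by $t$ times a smooth nonvanishing function. A factor belonging to an orthogonal root is unchanged. The remaining factors have their zeros on transverse walls. Therefore
\begin{equation}
Z(a)/Z(\phi_ta)=t^{-\nu_S}R(a,t)\,,
\end{equation}
where $R$ is smooth on $U_S\times[0,1]$ and obeys the bounds (a). By (a), (c) and Taylor's formula in $t$, the form $t^{-k}\phi_t^*\iota_v\beta$ is also smooth there, with $n$-th derivatives $O(\eps^{1-n})$. Since $\nu_S<k$, the integral
\begin{equation}\label{gamma}
\gamma_S=\int_0^1t^{\,k-\nu_S-1}\,R\;\big(t^{-k}\phi_t^*\iota_v\beta\big)\,dt
\end{equation}
converges to a smooth form with the same bounds. It extends by zero to the rest of the tube.

Away from the walls, $Z^{-1}\gamma_S=\int_0^1\phi_t^*\iota_v(Z^{-1}\beta)\,dt/t$. Moreover $\phi_t^*(Z^{-1}\beta)=O(t^{k-\nu_S})$ tends to zero. Cartan's homotopy formula then gives $d(Z^{-1}\gamma_S)=Z^{-1}\beta$.

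Let $\chi$ be a radial cutoff at scale $\delta$, supported in the tube and equal to $1$ within $\delta/2$ of $S$. On each $U_S$, replace $\beta$ by
\begin{equation}
\beta'=\beta-Z\,d(\chi Z^{-1}\gamma_S)=(1-\chi)\beta-d\chi\wedge\gamma_S\,.
\end{equation}
The first expression shows (i). The second shows that $\beta'$ is smooth and obeys (ii), (a) and (b), with $c_k\eps=\delta/2$.

For (iii), note that the conormal space of $S$ is spanned by weights whose walls contain $S$. The form $d\chi$ is conormal. The map $\phi_t$ moves points by at most $\delta$ and changes constant one-forms by conormal ones. Contraction with $v$ introduces no new generators. So (iii) holds with a larger $C$.

Condition (c) needs checking only for flats $S'$ that strictly contain $S$. The rescaling towards $S'$ commutes with $\phi_t$ and preserves $v$. Its order of vanishing is not lowered by multiplication with smooth forms. Hence $\gamma_S$ and $\beta'$ inherit (c) from $\beta$.
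\end{proof}

\subsection{Proof of Theorem~\ref{crit}}

Suppose that $T^r\in C_2(\V)$. Then $T^r-QX\in C_2(\F)$ for some $X\in\F^\g$, which we may take to have weight $2r$ and ghost number $-1$. Thus $\rho(T^r)=\rho(QX)$.

Put $\eta=\omega(\rho(X))$, a form of degree $r-1$. By (iv), $\eta\wedge\beta$ is smooth on all of $\J$. By (i), its differential equals $(d\eta+\mathcal A\wedge\eta)\wedge\beta$ almost everywhere. Stokes' theorem and Lemma~\ref{lchain} give
\begin{equation}\label{final}
\int_\J\omega(\rho(T^r))\wedge\beta=\int_\J\mathcal E\wedge\beta\,.
\end{equation}
By \eqref{rhoT}, $\omega(\rho(T^r))=\pm r!\,\pi^r\,d\bar a^1\wedge\dots\wedge d\bar a^r$. By (ii), the left side of \eqref{final} therefore tends to a nonzero multiple of the volume of $\J$ as $\eps\to0$.

A term of $\mathcal E$ with label $l$ pairs with the $(r-l,l)$ component of $\beta$. By (ii) and (iii), this component is a finite sum of terms
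\begin{equation}\label{comp}
f\;\theta\wedge d\bar w_{i_1}\wedge\dots\wedge d\bar w_{i_l}\,.
\end{equation}
Here $\theta$ is constant, $f$ is bounded, and the $l$ weights are linearly independent. The function $f$ vanishes outside the set $N$ on which all $l$ weights are within $C\eps$ of $\half$. This set has volume $O(\eps^{2l})$. By (iv), each propagator is $O(1/\eps)$ on the support of $\beta$.

A term of type (I) thus contributes $O(\eps^{2l}\,\eps^{2-2l})=O(\eps^2)$.

A term of type (II) contains $d\bar\gamma$, where $\gamma$ is a root or a weight, multiplied by $e(\gamma)$ or $e(\gamma+\half)$. Its product with \eqref{comp} vanishes unless $\gamma,w_{i_1},\dots,w_{i_l}$ are linearly independent. In that case they define a surjective homomorphism $\J\to E^{l+1}$, which takes Haar measure to Haar measure. Since $e$ is integrable on $E$, the integral over $N$ of the absolute value of this factor is $O(\eps^{2l})$. The term therefore contributes $O(\eps^{2l}\,\eps^{1-2l})=O(\eps)$.

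So the right side of \eqref{final} tends to zero, a contradiction.\qed

\section{Results}\label{s4}

We now verify $\nu_S<k_S$ for the theories of Theorem~\ref{main}. We drop the subscript on $k_S$. The roots that vanish on $S$ lie in its conormal space, so they form a root system of rank at most $k$.

\subsection{SQCD}

For $SU(N)$ with $2N$ flavors, a flat of codimension $k\leq N-1$ has at least $k$ eigenvalues equal to $\half$. Hence $n_S\geq2Nk$. Since $m_S\leq k(k+1)$, we get $\nu_S<0$.

For orthogonal and symplectic groups with $N_f$ flavors, the nonzero weights are the $\pm\epsilon_j$ of the standard basis. A flat of codimension $k$ fixes $k$ of the $\epsilon_j$, so $n_S=2kN_f$ and $m_S\leq2k^2$. Thus $\nu_S\leq2k(k-N_f)$. For $USp(2N)$ we have $k\leq N<2N+2=N_f$. For $SO(N)$ with $N\geq3$ we have $k\leq\lfloor N/2\rfloor\leq N-2=N_f$. In both cases $\nu_S\leq0$.

\subsection{$SU(2)$ quivers and $A_1$ class $\mathcal{S}$ theories}

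Let $\h_S$ be the semisimple algebra generated by the roots that vanish on $S$. The weight vectors of $M$ whose weight equals $\half$ on $S$ span a symplectic representation $M_S$ of $\h_S$, of dimension $2n_S$. Its weights are nonzero and span the conormal space, so $n_S\geq k$.

\begin{lemma}\label{lsu2}
Suppose that $\h_S\cong\mathfrak{sl}_2^{\oplus s}$ with $s\geq0$, and that $\nu_S\geq k$. Then $\alpha/2$ is a weight of $M$ of multiplicity one, for some root $\alpha$.
\end{lemma}
\begin{proof}
We have $2s-n_S\geq k$ and $s\leq k\leq n_S$, so $s=k=n_S$. The weights of $M_S$ therefore lie in the span of the roots of $\h_S$, have multiplicity one, and are linearly independent up to sign. The irreducible summands of $M_S$ are then distinct and self-dual, so each is symplectic. A summand charged under $p$ factors has dimension at least $2^p$, and it has at most $2p$ weights. It is thus a doublet or a $(\mathbf2,\mathbf2)$. The latter is not symplectic, so the summand is a doublet, with weights $\pm\alpha/2$. Finally, $M_S$ contains the whole weight space of $M$ for each of its weights.
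\end{proof}

Let $\g=\mathfrak{sl}_2^{\oplus r}$, so that every $\h_S$ has the form required by the lemma. Restrict $M$ to one factor, with root $\alpha$. Triplets occur in pairs, so \eqref{conf} allows either eight doublets or two triplets, apart from singlets. The weights that restrict to $\alpha/2$ thus have total multiplicity $8$ or $0$. Reversing the signs of their components along the other factors pairs them up, except for $\alpha/2$ itself. So $\alpha/2$ has even multiplicity, and Lemma~\ref{lsu2} gives $\nu_S<k$.

The $A_1$ theory of class $\mathcal{S}$ with genus $g$ and $s$ punctures is of this kind, with $r=3g-3+s$. Its VOA is the BRST reduction of trifundamental half-hypermultiplets \cite{BPRR}.

\subsection{Rank two}

It remains to treat $SU(3)$, $G_2$ and $USp(4)$. For the first two groups, no half-root is a weight. For $USp(4)$ only half a long root can be a weight, and \eqref{conf} allows, apart from singlets,
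\begin{equation}
M=(12-4p)\cdot\mathbf4\oplus2p\cdot\mathbf5\quad(0\leq p\leq3)\,,\qquad M=2\cdot\mathbf{10}\,,\qquad M=\mathbf{16}\,.
\end{equation}
Half a long root has multiplicity $12-4p$, $0$ and $2$ respectively. By Lemma~\ref{lsu2}, we need only consider points $S$ at which $\h_S$ has type $A_2$, $G_2$ or $C_2$.

In the first two cases, three times any weight lies in the root lattice of $\h_S$. Then $3w(S)=0$, which is incompatible with $w(S)=\half$. So there are no such flats.

In the last case all roots vanish at $S$, and $M_S$ is the nonzero sum of all the $\mathbf4$'s and $\mathbf{16}$'s in $M$. Its dimension is at least $16$, so $n_S\geq8=m_S$ and $\nu_S\leq0$. This completes the proof of Theorem~\ref{main}.\qed

\subsection{A theory outside the criterion}

Take $SU(3)\times SU(3)$ with one bifundamental and three flavors at each node. Denote the two sets of eigenvalues by $a_j$ and $a_j'$. The flat $a_1=a_2=a_3=\frac13$, $a_1'=-\frac16$ has $k=3$, $m_S=6$ and $n_S=3$. Thus $\nu_S=k$, and the integral \eqref{gamma} can diverge logarithmically. Our argument gives no conclusion for this theory. Extending it would require control of the boundary terms at such flats.

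\section{Renormalization group flows}\label{s5}

\subsection{A mass deformation that increases $\n$}

$O(2)$ $\mathcal{N}=4$ SYM consists of a free hypermultiplet and a free vector multiplet, with the simultaneous sign flip gauged. Its VOA $\U$ is spanned by the monomials with an even number of letters $x,y,\psi,\tilde\psi$, where
\begin{equation}
y(z)x(0)\sim\frac1z\,,\qquad\psi(z)\tilde\psi(0)\sim\frac1{z^2}\,,
\end{equation}
and $\psi,\tilde\psi$ are fermions of weight one. The hypermultiplet mass is invariant under the sign flip. It triggers a flow to the $\mathbb{Z}_2$-gauged free vector multiplet, whose VOA is the $c=-2$ triplet algebra. That algebra has $\n=5$ \cite{AM,DMR}. To prove Theorem~\ref{rg}, we must show that $T^3\in C_2(\U)$.

\emph{Reduction to bilinears.} Consider a monomial $u_1\cdots u_{2n}$ in the letters and their derivatives, with $n\geq2$. Let $D_j$ differentiate the $j$-th factor. Up to a sign and terms with fewer letters, $(D_j+D_k)\,u_1\cdots u_{2n}$ is the normal ordered product of $\partial(u_ju_k)$ with the remaining factors. That product lies in $C_2(\U)$. Now
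\begin{equation}
2D_1=(D_1+D_2)+(D_1+D_3)-(D_2+D_3)\,.
\end{equation}
So any monomial with at least four letters and at least one derivative can be traded, modulo $C_2(\U)$, for monomials with fewer letters.

The state $T^3$ has weight six and at most six letters. A monomial with at most six letters and no derivatives has at most two fermions, and so has weight at most four. We can therefore reduce $T^3$ all the way to bilinears. These are neutral under the two $U(1)$ symmetries that rotate $(x,y)$ and $(\psi,\tilde\psi)$. Modulo total derivatives, the only such bilinears of weight six are
\begin{equation}
B_1=(\partial^5x)\,y\,,\qquad B_2=(\partial^4\psi)\,\tilde\psi\,.
\end{equation}

\emph{The bosonic bilinear.} The even part of the $x,y$ system is the current algebra $\mathfrak{su}(2)_{-1/2}$, which has $\n=3$ \cite{DMR}. Its $C_2$ algebra is a quotient of $\mathbb{C}[\mathfrak{sl}_2]$ in which the Sugawara tensor is a nonzero multiple of the Casimir. Hence all singlets of weight six vanish there. Up to a total derivative, $B_1$ is the singlet $\half(\partial^5x\,y-x\,\partial^5y)$. So $B_1\in C_2(\U)$.

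\emph{The fermionic bilinear.} Let $\xi_1,\xi_2,\eta_1,\eta_2$ denote derivatives acting on $x,y,\psi,\tilde\psi$ respectively. For a polynomial $f(\xi_1,\xi_2,\eta_1,\eta_2)$, form the two normal ordered products of bilinears
\begin{equation}
N_1(f)=f\cdot(x\psi)(y\tilde\psi)\,,\qquad N_2(f)=-f\cdot(x\tilde\psi)(y\psi)\,.
\end{equation}
Their quartic terms agree, and double contractions do not contribute. The single contractions follow from
\begin{equation}
\partial^mx(z)\,\partial^ny(0)\sim-\frac{(-1)^m(m+n)!}{z^{m+n+1}}\,,\qquad
\partial^m\psi(z)\,\partial^n\tilde\psi(0)\sim\frac{(-1)^m(m+n+1)!}{z^{m+n+2}}\,.
\end{equation}
Taylor expanding the uncontracted field at $z$ and keeping the coefficient of $z^0$, we obtain
\begin{equation}\label{N}
N_1(f)-N_2(f)=-\Big[\int_{\eta_2}^{\eta_1}f(-u,u,\eta_1,\eta_2)\,du\Big]\psi\tilde\psi+\Big[\int_{-\xi_1}^{\xi_1}f(\xi_1,\xi_2,-u,u)\,u\,du\Big]xy\,.
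\end{equation}

Choose $f=\eta_1(\xi_1+\eta_1)(\xi_1+\eta_2)$. The factor $\xi_1+\eta_1$ differentiates the first bilinear in $N_1$, and $\xi_1+\eta_2$ differentiates the first bilinear in $N_2$. So both products lie in $C_2(\U)$. Modulo total derivatives we may set $\eta_2=-\eta_1$ on the right side of \eqref{N}. The two integrals then give
\begin{equation}
\tfrac43\,B_2-\tfrac4{15}\,B_1\in C_2(\U)\,.
\end{equation}
Hence $B_2\in C_2(\U)$, and so $T^3\in C_2(\U)$. This proves Theorem~\ref{rg}.\qed

\medskip
The relation that removes $B_2$ is built from operators such as $x\psi$, which contain the hypermultiplet. Once that field is massive, the relation is no longer available.

\subsection{Size of the violation}

The quantity $\n-1$ is additive under tensor products \cite{DMR}. For $p$ copies of the flow above, $\n_{\rm UV}\leq2p+1$ while $\n_{\rm IR}=4p+1$. So the increase can be arbitrarily large. The rank equals $p$ at both ends, and there is no conflict with Conjecture~\ref{c1}. A corrected monotonicity statement must restrict either the theories or the flows that it allows.

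\end{document}
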